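# Activated scaling in the strong disorder renormalization of the contact process on networks with long-range connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the strong disorder renormalization group, with the maximum rule, for the contact process and the random transverse-field Ising model. The underlying network is one-dimensional, with connection probability $p(l)\simeq\beta l^{-2}$. Juhász and Kovács found activated critical scaling numerically for $\beta\le2$ and conjectured it for every $\beta$. We prove it for the renormalization flow, for all $\beta>0$ and arbitrarily weak continuous disorder in the rates. At the critical point, the logarithm of the inverse gap grows as a power of the number of sites. Its upper growth exponent lies between $\delta/2$ and $1/d_g$, where $\delta>0$ is the resistance exponent and $d_g$ is the graph dimension. The lower bound tends to the exact chain value $1/2$ as $\beta\to0$, and the upper bound tends to zero as $\beta\to\infty$. The results concern the renormalization rules. Their asymptotic exactness for the microscopic dynamics is not proved here.

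## 1. Introduction

Quenched disorder can slow down a critical spreading process so much that the logarithm of time, rather than time itself, scales with the size. Such activated scaling is the signature of an *infinite randomness fixed point* (IRFP). The main tool for studying it is the *strong disorder renormalization group* (SDRG). On a chain the SDRG can be solved exactly, for the transverse-field Ising model [1] and for the contact process [2], and the tunneling exponent is $1/2$. On lattices of higher dimension the decimations change the graph itself, and the flow has been studied mainly numerically [3, 4, 5].

*Long-range connected* (LRC) networks with $p(l)\simeq\beta l^{-2}$ interpolate between the chain and infinite-dimensional graphs, because their graph dimension $d_g$ increases with $\beta$. Simulations of the contact process showed logarithmic scaling for small $d_g$ but were inconclusive for larger values [6]. Juhász and Kovács [7] added random rates and applied the SDRG. They observed an IRFP up to $\beta=2$, where $d_g\approx3$, and conjectured that it persists for every finite $d_g$. They also argued heuristically that the tunneling exponent $\psi'$, defined in terms of the number of sites, is at most $1/2$.

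Rigorous work on the contact process on such networks has established an inactive phase when $p(l)$ decays faster than $l^{-2}$ [8, 9, 10]. We know of no published proof of activated scaling in the marginal case, even within the SDRG. The geometry is better understood: distances [11] and effective resistances [12] are known to grow as powers of the size.

In this paper we prove activated scaling of the SDRG flow for every $\beta$, and bound $\psi'$ by these two geometric exponents. The key step is an exact inequality for the flow. It shows that a small change of the rates, shaped by an electrical potential, has an effect of the order of the square root of the resistance.

Several ingredients are borrowed. The growth process that we identify with the SDRG is the moat-growing procedure of Goemans and Williamson [13]. A description of the maximum rule by shortest paths already underlies the algorithm of Kovács and Iglói [4]. Shifting random weights at a small cost in probability is a standard method in first-passage percolation [14], and we use a Gaussian form of it close to that of [15]. The multiscale step is in the spirit of [16] and uses Hammersley's exit decomposition [17].

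Section 2 defines the model and section 3 states the result. Section 4 derives exact properties of the SDRG on an arbitrary finite graph, and section 5 applies them at the critical point. Sections 6 and 7 contain a discussion and the conclusions.

## 2. The model

The network $G$ has site set $\mathbb Z$. Neighboring sites are always linked. Sites at distance $l\ge2$ are linked independently with probability

$$p(l)=1-\exp(-\beta l^{-2}).$$

We write $G_I$ for the subgraph induced by an interval $I$, and $G_N$ when $I=\{1,\dots,N\}$. The *ports* $\partial U$ of a set $U$ are its sites that have a link leaving $U$.

As in the SDRG analysis of [7], the infection rates $\lambda_e$ are symmetric. In the Ising model they are the couplings, and the recovery rates $\mu_x$ are the transverse fields. We put

$$a_x=-\ln\mu_x=A_x+\max(-\Delta,0),\qquad b_e=-\ln\lambda_e=B_e+\max(\Delta,0).$$

Here $(A_x)$ and $(B_e)$ are i.i.d. families of non-negative variables, independent of each other and of $G$. We assume that both have a finite exponential moment and that $B_e$ has a bounded density. The control parameter $\Delta$ favors the inactive phase. Standard exponential $A_x$ and $B_e$ give, up to the unit of time, the uniform rate distributions of [7].

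The SDRG acts on clusters, initially single sites. Absent links have $b=\infty$. At each step the smallest parameter is selected, with ties broken in favor of links. Its value is the current *scale* $t$.

- If it is $b_{ij}$, then $i$ and $j$ merge into a cluster with $a=a_i+a_j-b_{ij}$. Its link to $k$ has $b=\min(b_{ik},b_{jk})$.
- If it is $a_i$, then $i$ is removed, and every $b_{jk}$ is replaced by $\min(b_{jk},\,b_{ji}+b_{ik}-a_i)$.

The minima express the maximum rule. As usual, we omit the factor $2$ from the merging rule of the contact process, so the rules are those of the Ising model.

We use two published results on the self-similar network with $p^*_\beta(l)=1-(1-l^{-2})^\beta$. They can be transferred to $G$ because $p^*_{\beta/2}\le p\le p^*_\beta$.

**Distances.** Let $\mathcal D_N$ be the mean diameter of $G_N$, and set $1/d_g=\limsup_N\ln\mathcal D_N/\ln N$. The mean diameter of the self-similar network grows with an exponent of order $1/\ln\beta$ for $\beta\ge2$ [11, Theorems 1.1 and 1.2]. Hence $1/d_g\le C/\ln\beta$ for large $\beta$.

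**Resistances.** Let $\mathcal R_n$ be the effective resistance between $0$ and the complement of $[-n,n]$, with unit resistors on the links. There are $\delta=\delta(\beta)\in(0,1)$ and $q>0$ such that

$$\mathbb P(\mathcal R_n<\varepsilon n^\delta)\le\varepsilon^q \tag{1}$$

for all $n$ and all sufficiently small $\varepsilon$ [12, Corollary 1.2]. This holds for $G$ as well, since deleting links increases resistances.

In the self-similar network, the largest mean resistance between two sites within an interval of length $n$ is of order $n^\delta$ [12]. Each nearest-neighbor link of that interval is spanned by no other link of the interval with probability at least $cn^{-\beta}$. Such links are in series, so

$$\delta\ge1-\beta. \tag{2}$$

## 3. Scaling at the critical point

The SDRG estimate of the gap $\epsilon$ is the recovery rate of the last cluster. We write $\Gamma=-\ln\epsilon$ for the scale at which that cluster is removed, and $\Gamma_N$ for its value on $G_N$. Conventional scaling would give $\Gamma_N\sim\ln N$, whereas activated scaling means $\Gamma_N\sim N^{\psi'}$.

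A site *survives* to scale $t$ if its cluster is not removed at a smaller scale. Let $\rho(t)$ be the limit, as $N\to\infty$, of the probability that $0$ survives to scale $t$ in $G_{[-N,N]}$. The order parameter and the critical point are

$$m(\Delta)=\lim_{t\to\infty}\rho(t),\qquad \Delta_c=\sup\{\Delta:m(\Delta)>0\}.$$

Lemma 2 below shows that the limits exist and that $m$ is non-increasing.

**Theorem.** *For every $\beta>0$ the critical point $\Delta_c$ is finite. At $\Delta=\Delta_c$ the following hold for every $\varepsilon>0$.*

*(i) $\mathbb P(\Gamma_N\ge N^{\delta^2/4-\varepsilon})\to1$ as $N\to\infty$. Along a sequence of sizes, $\mathbb P(\Gamma_N\ge N^{\delta/2-\varepsilon})\to1$.*

*(ii) There is a constant $C$ such that $\mathbb P\big(\Gamma_N>k(\mathcal D_N+\ln N)\big)\le C/k$ for all $N\ge2$ and $k>0$.*

*(iii) $\rho(t)\ge t^{-4/\delta^2-\varepsilon}$ for all large $t$. Along a sequence $t\to\infty$, $\rho(t)\ge t^{-2/\delta-\varepsilon}$.*

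Let $\psi'_-$ and $\psi'_+$ be the lower and upper limits of $\ln(\operatorname{median}\Gamma_N)/\ln N$. The theorem gives

$$\psi'_-\ge\frac{\delta^2}{4}>0,\qquad \frac\delta2\le\psi'_+\le\frac1{d_g}. \tag{3}$$

In particular, the dynamical exponent is infinite for every $\beta$. Since scale $t$ corresponds to physical time $e^t$, part (iii) says that the density decays no faster than a power of the logarithm of time.

A ring of $2N$ sites contains a copy of $G_N$. By Lemma 2, the lower bounds therefore hold also on the rings used in [7].

## 4. SDRG treatment

In this section the graph is finite and the parameters $a,b\ge0$ are arbitrary.

### 4.1. A growth process

Give each site a *radius* $y_v(t)$, with $y_v(0)=0$. A link $e=vw$ has *slack*

$$\sigma_e(t)=\big(2b_e-y_v(t)-y_w(t)\big)^+,$$

and it is *tight* when its slack is zero. The tight links divide the sites into *components*.

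Each component $K$ has a *budget* $R_K$. A single site starts with budget $a_v$, and budgets add when components merge. A component is *active* until its budget is exhausted. While it is active, all its radii grow at unit speed and its budget decreases at unit speed. An inactive component does not change unless an active one absorbs it. Simultaneous events are processed one at a time, mergers first.

Let $d_t$ be the shortest-path distance with link lengths $\sigma_e(t)$. The process stops after finitely many events. We denote the final radii by $y_v$ and the final distance by $D$.

**Lemma 1.** *The SDRG clusters at scale $t$ correspond to the active components at time $t$. The cluster corresponding to $K$ consists of its sites with $y_v(t)=t$, and has $a=t+R_K$. In particular, $\Gamma=\max_vy_v$.*

*Proof.* Give the SDRG link $ij$ the length $2(b_{ij}-t)$. We prove by induction that, in addition, the resulting shortest-path distance between clusters $i,j$ equals $d_t(K_i,K_j)$. This is true initially.

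Advance time by $u$ without an SDRG step. Every SDRG link becomes shorter by $2u$. The distance between $i$ and $j$ therefore becomes

$$\min\sum_k\big[d_t(K_{i_{k-1}},K_{i_k})-2u\big], \tag{4}$$

where the minimum is over chains of distinct clusters from $i$ to $j$.

In the growth process, each active component covers its $d_t$-neighborhood of radius $u$, crossing inactive components at no cost. Distances within these neighborhoods become zero, which also gives (4).

Two neighborhoods thus touch exactly when an SDRG link reaches length zero. Both descriptions then identify the two objects, and $t+R_{K_i}+R_{K_j}=a_i+a_j-t$. A budget runs out exactly when $t=a_i$. Removing $i$ at that scale creates links of length $2(b_{ji}-t)+2(b_{ik}-t)$. This leaves all remaining distances unchanged, as does the stopping of $K_i$. Finally, the sites with $y_v(t)=t$ are those whose component has never stopped. ∎

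### 4.2. Comparison and locality

**Lemma 2.** *Let a second system, marked by tildes, be obtained by adding sites or links, increasing some $a_v$, or decreasing some $b_e$. At all times $y_v(t)\le\tilde y_v(t)$, every component lies in a component $\tilde K$ of the second system, and*

$$S_{\tilde K}:=\tilde R_{\tilde K}-\sum_{K\subset\tilde K}R_K\ge0 .$$

*Between events, with $n_{\tilde K}$ the number of active $K\subset\tilde K$,*

$$\frac{d}{dt}S_{\tilde K}=n_{\tilde K}-\mathbf 1\{\tilde K\text{ active}\}. \tag{5}$$

*Proof.* Treat missing sites as having $a=0$ and missing links as having $b=\infty$. We proceed from one event to the next.

As long as $S\ge0$, every active $K$ lies in an active $\tilde K$. Hence $\tilde y_v-y_v$ does not decrease. Equation (5) follows from the dynamics. Its right side is negative only when $n_{\tilde K}=0$, and then $S_{\tilde K}=\tilde R_{\tilde K}\ge0$ anyway. At the next event, any link that is tight in the first system is tight in the second, and mergers merely add the quantities $S$. ∎

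Given a time horizon $s$, we *pin* a site by replacing $a_v$ with $\max(a_v,s+1)$. Its component then stays active throughout $[0,s]$. The definition of the process has two direct consequences.

**(L1)** Let $K$ be a component at time $t$, and let $\mathcal T_K$ be the spanning tree of links along which its mergers took place. Up to time $t$, the sites of $K$ evolve exactly as in the isolated graph $\mathcal T_K$.

**(L2)** If all ports of $U$ are pinned, then up to time $s$ the radii in $U$ evolve as in the isolated graph on $U$ with the same pinning. Indeed, a site of $U$ is either joined inside $U$ to a pinned site, or its whole component lies in $U$.

**Lemma 3.** *Suppose that, when a site $x$ and a set $W$ are pinned, $x$ is in the same component as a site of $W$ at time $s$. Then $D(x,W)\le2s$ in the unpinned system.*

*Proof.* Hats denote the pinned system. Let $t_v$ be the time at which $v$ joins a component containing a pinned site, with $t_v=0$ for pinned sites.

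Before joining, the component of $v$ evolves as in isolation. By Lemma 2 it has $D$-diameter zero, and $\hat y_v(t_v)\le y_v$. Consequently

$$\hat y_v(t)\le y_v+t-t_v\qquad(t_v\le t\le s).$$

If $w$ joins through a link $vw$, then the final slack of this link in the unpinned system is at most $t_w-t_v$. By induction, every joined site $v$ has a pinned site $o(v)$ with $D(v,o(v))\le t_v$, where $o(v)=v$ for pinned $v$.

We may assume $x\notin W$. A path from $x$ to $W$ that is tight at time $s$ contains a link $vw$ with $o(v)=x$ and $o(w)\in W$. Its final unpinned slack is at most $(s-t_v)+(s-t_w)$. Adding the three distances proves the claim. ∎

### 4.3. Response to a change of the rates

**Lemma 4.** *The final radii are continuous functions of $(a,b)$. Let the graph be connected and let $\tilde b_e=b_e-f_e$, with $0\le f_e\le b_e$. Denote by $F$ the shortest-path distance with link lengths $f_e$. Then, for all sites $x,z$,*

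$$\tilde y_x+\tilde y_z-\tilde D(x,z)\ \ge\ y_x+y_z-D(x,z)+2F(x,z). \tag{6}$$

*In particular,*

$$D(x,z)\ge2F(x,z)-2\tilde\Gamma. \tag{7}$$

*Proof.* For an active component $K$, put $E_K=t+R_K$, and $\xi_v=y_v(t)-t$ for $v\in K$. These quantities are constant between events. There are three kinds of event.

(a) $K$ stops. This occurs at $t=E_K$, after which $y_v=\xi_v+E_K$.

(b) Active components $K_1\ni v$ and $K_2\ni w$ merge along $e=vw$. This occurs at $t=b_e-(\xi_v+\xi_w)/2$. The new component has $E=E_{K_1}+E_{K_2}-t$, and the $\xi$ are unchanged.

(c) An active $K_1\ni v$ absorbs an inactive $K_2\ni w$ along $e=vw$. This occurs at $t=2b_e-\xi_v-y_w$. Then $\xi_z=y_z-t$ for $z\in K_2$, and $E$ is unchanged.

There are finitely many possible ordered lists of events. For a fixed list, these formulas make all times, radii and budgets linear in $(a,b)$. The list describes the evolution on a closed polyhedron. This is the set where the event times are ordered, the budgets are non-negative, and $2b_{vw}-y_v-y_w\ge0$ for links between different components. The order in which simultaneous events are listed does not affect the radii. The polyhedra cover the parameter space, so the radii are continuous and piecewise linear.

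Fix a list, and let a prime denote the derivative along $b-\theta f$ with respect to $\theta$. Put $g_v=\xi_v'+E_K'$ if the component $K$ of $v$ is active, and $g_v=y_v'$ otherwise. We claim that all $\xi'$ and $E'$, and the derivatives $y'$ of stopped radii, are non-negative, and that

$$g_x+g_z\ge2F(x,z)\quad\text{whenever $x,z$ are in the same component}. \tag{8}$$

Initially these derivatives vanish and the components are single sites. Event (a) does not change $g$. In events (b) and (c), respectively,

$$E'=E_{K_1}'+E_{K_2}'+f_e+\tfrac12(\xi_v'+\xi_w'),\qquad \xi_z'=y_z'+2f_e+\xi_v'+y_w'.$$

Thus non-negativity is preserved and no $g$ decreases. In both cases, substitution gives for $x\in K_1$ and $z\in K_2$

$$(g_x+g_z)_{\rm after}=(g_x+g_v)_{\rm before}+2f_e+(g_w+g_z)_{\rm before}.$$

The triangle inequality for $F$ now proves (8).

In the final state, $y_x+y_z-D(x,z)$ is the maximum of

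$$y_x+y_z+\sum_i\big(y_{v_i}+y_{w_i}-2b_{v_iw_i}\big)$$

over sequences of links $v_iw_i$ that lead through distinct components, from that of $x$ to that of $z$. Apply (8) inside each component visited. The derivative of every such expression is at least $2F(x,z)$. Integrating over $0\le\theta\le1$ gives (6). Inequality (7) follows because $\tilde D\ge0$, $y\ge0$ and $\tilde y\le\tilde\Gamma$. ∎

## 5. Analysis of the critical point

Fix $0<\alpha<\delta/2$ and $0<\kappa<1$, and consider the condition

$$H(r):\qquad \mathbb P(\Gamma_r\ge r^\alpha)<r^{-\kappa}.$$

We shall show that if it holds on a sufficiently long range of sizes, then the system is strictly inside the inactive phase. In sections 5.1–5.3, all constants and thresholds depend only on $\beta$, the laws of $A$ and $B$, the chosen exponents, and a lower bound for $\Delta$.

### 5.1. Short lifetimes imply high barriers

Let $U=[-n,n]$, and let $D_U$ be the final distance in the isolated system $G_U$.

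**Lemma 5.** *Let $\alpha<\alpha_1<\delta/2$. There is $c>0$ such that, for all large $n$, $H(2n+1)$ implies*

$$\mathbb P\big(D_U(0,\partial U)\le2n^{\alpha_1}\big)\le n^{-c}.$$

*Proof.* Choose $\eta>0$ with $\delta/2-3\eta>\alpha_1$, and put $k=\lceil3/\eta\rceil$. Degrees have all exponential moments. By (1), outside an event of probability $n^{-q\eta}+n^{-1}$ we therefore have $\mathcal R_n\ge n^{\delta-\eta}$, and all degrees in $U$ are at most $\ln n$. Condition on such a network and on the $a_x$.

Let $\phi$ be the electrical potential with $\phi(0)=0$ and $\phi=1$ outside $U$. Its energy is

$$\mathcal E=\sum_e|\nabla_e\phi|^2=1/\mathcal R_n\le n^{\eta-\delta}.$$

Every gradient is at most $\sqrt{\mathcal E}=o(1)$, so $\phi\ge1/2$ on $\partial U$. Every path from $0$ to $\partial U$ thus has more than $k$ links and satisfies $\sum|\nabla_e\phi|\ge1/2$.

Call two links adjacent if they share a site. At most $\Lambda=(2\ln n)^{k+1}$ links of $G_U$ lie within $k$ steps of a given one. For links of $G_U$ define

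$$\zeta_e=(\Lambda\mathcal E)^{-1/2}\max\{|\nabla_{e'}\phi|:\ e'\text{ within $k$ steps of }e\}.$$

Then $\sum_e\zeta_e^2\le1$. On the exceptional networks put $\zeta=0$.

Write $B_e=Q(Z_e)$, where the $Z_e$ are independent standard Gaussians and $Q$ is non-decreasing. Obtain $\tilde b_e$ by replacing $Z_e$ with $Z_e-\zeta_e$. The likelihood ratio of this shift has second moment at most $e$. Applying the Cauchy–Schwarz inequality, we get

$$\mathbb P\big(\tilde\Gamma\ge(2n+1)^\alpha\big)\le e^{1/2}(2n+1)^{-\kappa/2}. \tag{9}$$

Call a link *stiff* if $|Z_e|>\sqrt{2\eta\ln n}$. This has probability at most $n^{-\eta}$. If $M_0$ bounds the density of $B_e$ and $\Phi$ is the Gaussian distribution function, then

$$Q(z)-Q(z')\ge[\Phi(z)-\Phi(z')]/M_0\qquad(z'<z).$$

For large $n$, every non-stiff link therefore satisfies $f_e:=b_e-\tilde b_e\ge n^{-2\eta}\zeta_e$.

The probability that $G_U$ contains a self-avoiding path of $k$ stiff links is at most $(2n+1)(\ln n)^kn^{-3}\le n^{-1}$. Suppose there is none, and take a self-avoiding path from $0$ to $\partial U$. Each of its links is within $k$ steps, along the path, of a non-stiff link. Each non-stiff link serves in this way at most $2k+1$ times. Hence

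$$F(0,\partial U)\ge\frac{n^{-2\eta}}{2(2k+1)\sqrt{\Lambda\mathcal E}}\ge n^{\delta/2-3\eta}.$$

Together with (7) and (9), this proves the lemma. ∎

For a horizon $s$, write $x\Leftrightarrow z$ if there is a finite subgraph of $G$ in which $x$ and $z$, when both are pinned, belong to the same component at time $s$. We claim that

$$0\Leftrightarrow z\ \text{ for some }z\notin U\quad\Longrightarrow\quad D_U(0,\partial U)\le2s. \tag{10}$$

To see this, add $G_U$ to the subgraph and pin $\partial U$ as well. By Lemma 2 and (L2), $0$ is joined to $\partial U$ at time $s$ in the isolated graph $G_U$ with $0$ and $\partial U$ pinned. Lemma 3 then applies.

### 5.2. Few active components can merge

We use the van den Berg–Kesten (BK) inequality for independent variables [18]. It states that the probability that several events are guaranteed by pairwise disjoint sets of variables is at most the product of their probabilities. Our variables are the $A_x$ and, for each pair of sites, the presence of the link together with its $B_e$.

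**Lemma 6.** *Fix $\gamma_0>0$, $\alpha'>\alpha$ and $\eta\in(0,1)$ with $\alpha'/(1-\eta)<\delta/2$. There is a constant $C$ with the following property for large $L$. Let $L^{\gamma_0}\le r\le L$, put $n=\lfloor r^{1-\eta}\rfloor$, and assume $H(r)$ and $H(2n+1)$. Divide $G_L$ into blocks of length $r$, the last possibly shorter. Then, with probability at least $1-L^{-2}$:*

*(a) every block meets at most $(\ln L)^2$ components that are active at time $r^\alpha$;*

*(b) every component at time $r^{\alpha'}$ meets at most $(\ln L)^C$ blocks.*

*Proof.* The number of links leaving a block is a sum of independent indicators with mean $O(\ln L)$. With probability at least $1-L^{-4}$, it is at most $\frac12(\ln L)^2$ for every block. This also bounds the number of components that meet a block without being contained in it.

Consider the components that are contained in a block and active at time $r^\alpha$. By (L1) and Lemma 2, each of them guarantees that the isolated block has $\Gamma\ge r^\alpha$. They do so with disjoint sets of variables, and this event has probability at most $1/2$ by $H(r)$. By BK, the probability of $j$ such components is at most $2^{-j}$. A union bound over blocks proves (a).

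For (b), take the horizon $s=r^{\alpha'}$ and choose $\alpha_1\in(\alpha'/(1-\eta),\delta/2)$. Lemma 5 and (10) give $\mathbb P(0\Leftrightarrow u)\le n^{-c}$ for $|u|>n$. With $p(1)=1$, we have $\sum_{|w|>r}p(|w-u|)\le C/(r+1-|u|)$ for $|u|\le r$. Therefore, for some $c'>0$,

$$\Theta:=\sum_{|u|\le r}\mathbb P(0\Leftrightarrow u)\sum_{|w|>r}p(|w-u|)\le C\Big(\frac nr+n^{-c}\ln r\Big)\le r^{-c'}. \tag{11}$$

Let $K$ be a component at time $s$, and follow a self-avoiding path in $\mathcal T_K$ from a site $w_0$. Recursively, let $u_iw_i$ be the first link after $w_{i-1}$ that leaves the window $[w_{i-1}-r,w_{i-1}+r]$.

Suppose there are $k$ such exits. Deleting these $k$ links divides $\mathcal T_K$ into disjoint trees. For $i\le k$, the $i$th tree contains $w_{i-1}$ and $u_i$, and has no other ports within $\mathcal T_K$. Pin all these sites. By (L1), Lemma 2 and (L2), the $i$th tree alone guarantees $w_{i-1}\Leftrightarrow u_i$.

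These $k$ events and the presence of the $k$ deleted links thus use disjoint variables. Applying BK and summing over all positions bounds the probability of such a path by $L\Theta^k$. This is at most $L^{-4}$ for a constant $k\ge5/(c'\gamma_0)$.

Now join two blocks whenever a link connects them. If no path has $k$ exits, then every component lies within $2k-1$ steps of one block in this block graph. Its degrees are at most $(\ln L)^2$, so a component meets at most $(\ln L)^{4k}$ blocks. ∎

### 5.3. Induction on the size

**Proposition 7.** *Let $0<\gamma<\alpha$. There is $L_0$ such that, for $L\ge L_0$, if $H(r)$ holds for all integers $L^\gamma\le r<L$, then $H(L)$ holds.*

*Proof.* Choose $\gamma<\gamma_0<\gamma_1<\alpha$. Choose next $\alpha'\in(\alpha,\delta/2)$ with $\gamma_1\alpha'<\alpha^2$. Finally, take $\eta>0$ so small that $\gamma_0(1-\eta)>\gamma$ and $\alpha'/(1-\eta)<\delta/2$. Define

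$$r_0=\lceil L^{\gamma_0}\rceil,\qquad r_{j+1}=\lfloor r_j^{\alpha'/\alpha}\rfloor,\qquad t_j=r_j^\alpha,$$

and let $J$ be the first index with $t_J\ge L^{\gamma_1}$. The number $J$ stays bounded as $L\to\infty$. Moreover,

$$t_J<L^{\gamma_1\alpha'/\alpha},\qquad r_J<L^{\gamma_1\alpha'/\alpha^2}<L.$$

Lemma 6 therefore applies to each of $r_0,\dots,r_J$. With probability $1-O(L^{-2})$, all its conclusions hold and also $\max_xa_x\le(\ln L)^2$. We work on this event.

Let $M(t)$ be the largest budget in $G_L$ at time $t$, and let $\Lambda=(\ln L)^{C+2}$. A budget never exceeds the sum of the $a_x$ in its component. Thus $M(t_0)\le r_0\Lambda$ by Lemma 6(b).

Let $t_j\le t\le r_j^{\alpha'}$. By Lemma 6, a component at time $t$ contains at most $\Lambda$ components that were active at time $t_j$. If it is still active, then at every intermediate time at least one of its parts was spending budget. Hence

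$$M(t)\le\big(\Lambda M(t_j)-(t-t_j)\big)^+. \tag{12}$$

Since $t_{j+1}\le r_j^{\alpha'}$, iteration gives $M(t_J)\le r_0\Lambda^{J+1}$.

Apply (12) once more, with $t=2t_J\le r_J^{\alpha'}$. For large $L$ we have $r_0\Lambda^{J+2}<L^{\gamma_1}\le t_J$, so $M(2t_J)=0$. It follows that $\Gamma_L\le2t_J<L^\alpha$ with probability $1-O(L^{-2})$. This implies $H(L)$. ∎

Suppose that the hypothesis of Proposition 7 holds at some $\Delta$, for a single $L\ge L_0$. It consists of finitely many strict inequalities. Since $\Gamma_r$ is continuous in $\Delta$, the probability $\mathbb P(\Gamma_r\ge r^\alpha)$ is upper semicontinuous. The hypothesis therefore holds also at some $\Delta'<\Delta$. By induction, $H(r)$ then holds at $\Delta'$ for all large $r$.

Put $t=(2n+1)^\alpha$, and suppose that $0$ survives to scale $t$ in a finite system. If its component at time $t$ lies in $U=[-n,n]$, then $\Gamma(G_U)\ge t$. Otherwise $0\Leftrightarrow z$, with horizon $t$, for some $z\notin U$. Lemma 5 and (10) give

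$$\rho(t)\le(2n+1)^{-\kappa}+n^{-c}\to0 .$$

Thus $m(\Delta')=0$, and we have proved:

$$H(r)\text{ for all }r\in[L^\gamma,L),\text{ for some }L\ge L_0\quad\Longrightarrow\quad\Delta>\Delta_c. \tag{13}$$

This also shows that $\Delta_c<\infty$. The threshold $L_0$ is uniform for $\Delta\ge0$. For fixed $r$ and $\Delta\to\infty$, no link of $G_r$ becomes tight with probability tending to one, and then $\Gamma_r=\max_xA_x$. For large fixed $L$, this maximum satisfies the strict bound in $H(r)$ throughout $[L^\gamma,L)$.

### 5.4. Long lifetimes imply order

Divide the non-negative integers into intervals $I_0,I_1,\dots$ of length $N$. Let $\Gamma^{(i)}$ belong to the isolated system $G_{I_i}$, and choose a site $u_i\in I_i$ that survives to scale $\Gamma^{(i)}$ in it.

Let $\ell_i$ be the diameter of $G_{I_i}$ with link lengths $b_e$, plus the $b_e$ of the nearest-neighbor link to $I_{i+1}$. There is a walk from $u_i$ to $u_{i+1}$ of $b$-length at most $\ell_i+\ell_{i+1}$.

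Put $\bar\ell=\mathbb E\ell_i$. Given the network, fix a graph geodesic for each of the at most $N^2$ pairs of sites. For small $c>0$, Jensen's inequality bounds the mean of their largest $b$-length by

$$c^{-1}\ln\big[N^2(\mathbb Ee^{cb_e})^{\operatorname{diam}G_{I_i}}\big].$$

Hence $\bar\ell\le C(\mathcal D_N+\ln N)$ for $N\ge2$.

**Lemma 8.** *If $\mathbb P(\Gamma_N>\theta)>4\bar\ell/\theta$ for some $N$ and $\theta>0$, then $m>0$.*

*Proof.* The variables

$$Y_i=\theta\,\mathbf 1\{\Gamma^{(i)}>\theta\}-2(\ell_i+\ell_{i+1})$$

form a stationary ergodic sequence with positive mean. Their partial sums tend to infinity, so there is a last index at which the sums attain their minimum. By stationarity, with positive probability all sums $Y_0+\dots+Y_j$ are positive. Assume this event, which includes $\Gamma^{(0)}>\theta$.

Run the process on $I_0\cup\dots\cup I_n$. Let $T$ be the first time at which the component $K$ of $u_0$ stops. By Lemma 2, $T>\theta$. Let $j\le n$ be the largest index such that $u_0,\dots,u_j\in K$. For $t<T$, let $\nu(t)$ count the active components that contain at least one of these sites.

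Apply Lemma 2 with the isolated intervals as the first system. Sum $S$ over the components containing one of $u_0,\dots,u_j$. This sum starts at zero and has non-negative jumps. At time $T$ it is at most $R_K=0$. By (5), its derivative is at least $\#\{i\le j:\Gamma^{(i)}>t\}-\nu(t)$. Therefore

$$\theta\,\#\{i\le j:\Gamma^{(i)}>\theta\}\le\int_0^T\nu(t)\,dt. \tag{14}$$

Suppose $j<n$. None of the components counted by $\nu$ contains $u_{j+1}$. The walk through $u_0,\dots,u_{j+1}$ thus leaves each of them along some link, whose slack that component consumes at unit speed. The total initial slack of the walk is at most $2\sum_{i\le j}(\ell_i+\ell_{i+1})$. Then (14) gives $Y_0+\dots+Y_j\le0$, a contradiction.

Hence $j=n$. The same argument applies to all counted components except the one containing $u_n$, whose contribution to the integral is at most $T$. So $T\ge Y_0+\dots+Y_{n-1}$, which tends to infinity with $n$. With positive probability, some site of $I_0$ therefore survives to arbitrarily large scales. Translation invariance gives $m>0$. ∎

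For $N=1$ and $\Delta<0$, we have $\Gamma_1\ge|\Delta|$ and $\bar\ell=\mathbb EB_e$. Lemma 8 then applies for sufficiently negative $\Delta$, so $\Delta_c>-\infty$.

### 5.5. Proof of the theorem

We have shown that $\Delta_c$ is finite. The hypothesis of Lemma 8 is an open condition on $\Delta$, because $\bar\ell$ is continuous and $\mathbb P(\Gamma_N>\theta)$ is lower semicontinuous. Since $m=0$ above $\Delta_c$, the hypothesis fails at $\Delta_c$. Thus $\mathbb P(\Gamma_N>\theta)\le4\bar\ell/\theta$ there, which is (ii).

By (13), at $\Delta_c$ every $L\ge L_0$ admits a size $r\in[L^\gamma,L)$ with

$$\mathbb P(\Gamma_r\ge r^\alpha)\ge r^{-\kappa}. \tag{15}$$

If $N\ge r^{1+2\kappa}$, then Lemma 2 and the independence of disjoint intervals give

$$\mathbb P(\Gamma_N<r^\alpha)\le\exp\big(-r^{-\kappa}\lfloor N/r\rfloor\big),$$

which tends to zero as $r\to\infty$. The choice $N=\lceil r^{1+2\kappa}\rceil$ gives the exponent $\alpha/(1+2\kappa)$ along a sequence. For an arbitrary $N$, the choice $L=\lfloor N^{1/(1+2\kappa)}\rfloor$ gives the exponent $\alpha\gamma/(1+2\kappa)$. Taking $\alpha$ and $\gamma$ close to $\delta/2$, and $\kappa$ small, proves (i).

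If $\Gamma_r\ge r^\alpha$, then one of the $r$ sites survives to scale $r^\alpha$. By (15) and Lemma 2, $\rho(r^\alpha)\ge r^{-1-\kappa}$. For an arbitrary large $t$, take $L=\lceil t^{1/(\alpha\gamma)}\rceil$. Then $r^\alpha\ge t$, and $\rho(t)\ge L^{-1-\kappa}$. The same choice of exponents proves (iii). ∎

## 6. Discussion

If the tunneling exponent exists, as is assumed in [7], then (2) and (3) give

$$\frac{1-\beta}{2}\le\frac{\delta(\beta)}2\le\psi'\le\frac1{d_g}.$$

The published SDRG estimates are consistent with these bounds. In the table, both the estimates and the values of $d_g$ are taken from [7].

| $\beta$ | lower bound | estimate of $\psi'$ | upper bound $1/d_g$ |
|---|---|---|---|
| 0.1 | 0.45 | 0.524(30) | 0.91 |
| 0.5 | 0.25 | 0.448(35) | 0.60 |
| 1 | $\delta/2>0$ | 0.277(17) | 0.43 |
| 2 | $\delta/2>0$ | 0.22(4) | 0.33 |

As $\beta\to0$, the lower bound approaches the exact exponent of the chain. For large $\beta$, the exponent $\psi'_+$ is positive but at most $C/\ln\beta$. It must therefore vary with the network, and activated scaling does not end at any finite graph dimension.

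For $d_g>2$, the upper bound is stronger than the heuristic inequality $\psi'\le1/2$. In terms of the diameter it reads $\psi=d_g\psi'\le1$. So $\psi$ remains bounded as $d_g\to\infty$, in line with the saturation seen in [7]. None of the bounds on the exponents depends on the distribution of the rates within the class of section 2.

The result falls short of the full picture proposed in [7] in three respects. First, it is a theorem about the SDRG rules. We have not shown that they are asymptotically exact for the stochastic process or the quantum Hamiltonian. Second, it requires continuous disorder in the infection rates, so purely topological disorder is not covered. Third, we have proved neither the existence of $\psi'$ nor the inequality $\psi'\le1/2$ for $d_g<2$.

## 7. Conclusions and outlook

We have proved that the SDRG on LRC networks has a finite critical point with activated scaling for every $\beta>0$. Within the renormalization scheme, this settles the conjectured persistence of activated scaling to all finite graph dimensions. It also relates the tunneling exponent to two properties of the network alone, its resistance and its diameter.

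The mechanism is inequality (6): strengthening the links raises $y_x+y_z-D(x,z)$ in proportion to the total change along a path. A counterpart of this inequality for the microscopic models would be the natural first step toward removing the renormalization approximation.
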